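\documentclass[a4paper,twoside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[hidelinks]{hyperref}
\usepackage{amssymb}
\usepackage{enumitem}

\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\lab}{lab}
\DeclareMathOperator{\tp}{tp}
\newcommand{\str}[1]{\mathbf{#1}}
\newcommand{\card}[1]{\left| #1 \right|}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Linearly obligatory hypergraphs are subhypergraphs of grids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
	We determine, for every $k$, the finite hypergraphs contained in all linear
	$k$-uniform hypergraphs of uncountable chromatic number. They are exactly the
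	subhypergraphs of the hypergraphs formed by the axis-parallel lines and the points
	of a $k$-dimensional grid. In particular, there is in ZFC an uncountably chromatic
	linear triple system with no cycle of length three or five, which Komj\'ath had
	shown to be consistent.

	The proof carries the representation of hypergraphs by matrices and their rows,
	developed for big Ramsey degrees, to trees of uncountable height, and combines it
	with a shift construction over an ordered free group.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{chromatic number} of a $k$-uniform hypergraph $\str H$ is the least number
of colours with which its vertices can be coloured so that no edge is monochromatic.
We say that $\str H$ \emph{contains} $\str F$ if some subhypergraph of $\str H$, not
necessarily induced, is isomorphic to $\str F$. A hypergraph is \emph{linear} if any
two distinct edges have at most one vertex in common. A finite $k$-uniform hypergraph
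$\str F$ is \emph{linearly obligatory} if the following holds:
\begin{quote}
	Every linear $k$-uniform hypergraph of uncountable chromatic number contains $\str F$.
\end{quote}
If the same is true without the word ``linear'', then $\str F$ is \emph{obligatory}.

Let $k\geq 2$ and let $X$ be a set. A \emph{line} of $X^k$ in \emph{direction} $j$ is
obtained by fixing all coordinates except the $j$th. The \emph{grid hypergraph}
$\str D^k_X$ has the lines of $X^k$ as vertices, and for each point $p\in X^k$ it has
an edge consisting of the $k$ lines through $p$. For $X=n=\{0,\ldots,n-1\}$, the graph
$\str D^2_n$ is $K_{n,n}$, and $\str D^3_n$ is the triple system formed by the edges
and triangles of $K_{n,n,n}$. We prove the following characterisation.

\begin{theorem}\label{thm:main}
	Let $k\geq 2$. A finite $k$-uniform hypergraph is linearly obligatory if and only if
	it is contained in $\str D^k_n$ for some $n\in\omega$.
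\end{theorem}

The case $k=2$ is the theorem of Erd\H os and Hajnal~\cite{EH66} that the obligatory
graphs are the bipartite ones. For $k\geq 3$, Erd\H os, Hajnal and
Rothschild~\cite{EHR73} showed that linear hypergraphs can have uncountable chromatic
number, so every obligatory hypergraph is linear. A systematic study of triple systems
was begun by Erd\H os, Galvin and Hajnal~\cite{EGH75} and continued by
Komj\'ath~\cite{Kom01}. Reiher~\cite{Rei24b} proved that adding $k-2$ private vertices
to each edge of a bipartite graph gives an obligatory hypergraph, and Li~\cite{Li26}
has recently characterised the obligatory triple systems.

Linear hypergraphs are forced to contain more. For $m\geq 3$, let $\str C^k_m$ be the
\emph{cycle} obtained by adding $k-2$ private vertices to each edge of the graph $C_m$.
Hajnal and Komj\'ath~\cite{HK08} found a class of linearly obligatory triple systems
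which includes $\str C^3_m$ for every odd $m\geq 7$. In the opposite direction,
Komj\'ath~\cite{Kom08} proved that it is consistent that some uncountably chromatic
linear triple system contains neither $\str C^3_3$ nor $\str C^3_5$; see
also~\cite[Section~3]{Rei24a} for a survey. To our knowledge, no such system was known
to exist in ZFC, and the linearly obligatory hypergraphs had not been characterised for
any $k\geq 3$.

The ``if'' part of Theorem~\ref{thm:main} is proved by the usual method of chains of
elementary substructures, as used for instance in~\cite{Rei24b}, and for $k=3$ the
credit for this direction belongs in substance to~\cite{HK08}. Our main contribution is
the ``only if'' part, which we obtain in a stronger form. Like all our results, it is a
theorem of ZFC.

\begin{theorem}\label{thm:host}
	For all integers $k\geq 2$ and $N\geq 1$ and every infinite cardinal $\kappa$ there
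	is a linear $k$-uniform hypergraph of chromatic number greater than $\kappa$ in which
	every finite subhypergraph with at most $N$ edges is contained in $\str D^k_n$ for
	some $n\in\omega$.
\end{theorem}

\begin{corollary}\label{cor:cycles}
	Let $k,m\geq 3$. The cycle $\str C^k_m$ is linearly obligatory if and only if
	$m\notin\{3,5\}$. There are linear $k$-uniform hypergraphs of arbitrarily large
	chromatic number which contain neither $\str C^k_3$ nor $\str C^k_5$.
\end{corollary}

Our starting point is the proof by Balko, Chodounsk\'y, Hubi\v cka, Kone\v cn\'y and
Vena~\cite{BCHKV22} that the universal 3-uniform hypergraph has finite big Ramsey
degrees, extended to higher arities in~\cite{BCRHKK24}. There a vertex is a matrix, and
a triple is read off from the largest of three matrices at the sizes of the other two.
The rows of the matrices form an auxiliary object of lower arity. This object takes
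part in the Ramsey argument and then directs the choice of a copy of the hypergraph.
We keep this scheme, but we let the matrices have transfinite size and replace
Milliken's theorem by the ramification method of Erd\H os and Rado~\cite{ER56}. The
outcome is Lemma~\ref{lem:ramsey}, which for graphs is a labelled form of
Hajnal's induced Ramsey theorem for infinitely many colours~\cite{Haj91}. The second
ingredient, Lemma~\ref{lem:shift}, is a non-commutative variant of the generalised
shift graphs of Erd\H os and Hajnal.

\section{Preliminaries}

We write $[n]=\{1,\ldots,n\}$, and $[X]^r$ for the set of $r$-element subsets of $X$.
If $A$ is well-ordered and $x\in A$, then $A({<}x)$ is the set of predecessors of $x$.
The set of functions from $S$ to $\Sigma$ is denoted by $\Sigma^S$.

\begin{definition}
	Let $r\geq 1$ and let $\Lambda$ and $\Sigma$ be nonempty sets. An
	\emph{$(r,\Lambda,\Sigma)$-structure} $\str A$ is a well-ordered set $A$ together with
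	functions $\lab_{\str A}\colon A\to\Lambda$ and $\val_{\str A}\colon [A]^r\to\Sigma$,
	which assign \emph{labels} and \emph{values}. An \emph{embedding} is an increasing map
	preserving labels and values. The \emph{type} of $a=\{x_1<\cdots<x_r\}\subseteq A$ is
	\[
		\tp_{\str A}(a)=\bigl(\lab_{\str A}(x_1),\ldots,\lab_{\str A}(x_r),\val_{\str A}(a)\bigr)
		\in\Lambda^r\times\Sigma .
	\]
\end{definition}

\begin{observation}\label{obs:union}
	Let $\str F$ be a finite $k$-uniform hypergraph. If every connected component of
	$\str F$ is contained in some $\str D^k_X$, then $\str F$ is contained in $\str D^k_n$
	for some $n\in\omega$.
\end{observation}
\begin{proof}
	Each component uses only finitely many elements of its set $X$. Make these finite sets
	pairwise disjoint and take their union.
\end{proof}

Apart from the existence of Skolem functions, we use three classical results.

\begin{theorem}[Erd\H os--Rado~\cite{ER56}]\label{thm:ER}
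	For every infinite cardinal $\nu$ and every integer $m\geq 1$ there is a cardinal
	$\theta$ such that every colouring of $[\theta]^m$ with at most $\nu$ colours is
	constant on $[I]^m$ for some $I\subseteq\theta$ of order type $\nu^+$.
\end{theorem}

\begin{theorem}[Erd\H os--Hajnal~{\cite[Corollary~5.6]{EH66}}]\label{thm:EH}
	Every graph of uncountable chromatic number contains $K_{n,n}$ for every $n\in\omega$.
\end{theorem}

\begin{theorem}[see~{\cite[Chapter~3]{CR16}}]\label{thm:order}
	Every finitely generated free group has a linear order such that $g<h$ implies $ag<ah$
	for all its elements $a$, $g$ and $h$.
\end{theorem}

\section{Proof of Theorem~\ref{thm:main}}

Most of this section is devoted to Theorem~\ref{thm:host}. Consider the hypergraph whose
vertices are the $(k-1)$-element subsets of a large set $W$ and in which every
$k$-element set $s\subseteq W$ gives an edge, consisting of the $k$ \emph{faces} of $s$.
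It is linear, and by Theorem~\ref{thm:ER} its chromatic number is large. A family of its
edges is contained in a grid hypergraph as soon as each of the sets $s$ can be listed as
a point of $W^k$ in such a way that the lists agree on common faces. A list can be passed
on from one set to the next through a common face. The only obstruction is that it may
come back permuted after going round a cycle.

We shall therefore give values to the faces and keep only those sets $s$ whose faces have
suitable values. The values will rule out short cycles which permute the list. To see that
the chromatic number remains large, we need a structure in which every colouring of the
faces can be made to depend on the values alone. Its construction begins with a
transfinite version of the hypergraph of matrices from~\cite{BCHKV22}.

\begin{definition}\label{def:G}
	Let $r\geq 2$, let $\lambda$ be an infinite cardinal, let $S$ and $\Sigma$ be nonempty
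	sets, and fix an element $0\in\Sigma$. The $(r,S,\Sigma)$-structure $\str G_\lambda$ is
	defined as follows.
	\begin{enumerate}
		\item Its vertices are the triples $y=(\delta,s,M)$ with $\delta<\lambda$, $s\in S$
		      and $M\colon[\delta]^{r-1}\to\Sigma$. We call $\card y=\delta$ the \emph{level}
		      and $M$ the \emph{tensor} of $y$. The label of $y$ is $s$.
		\item The vertices are well-ordered in any way which puts lower levels first.
		\item If $\card{y_1}<\cdots<\card{y_r}$ and $M$ is the tensor of $y_r$, then the value
		      of $\{y_1,\ldots,y_r\}$ is $M(\{\card{y_1},\ldots,\card{y_{r-1}}\})$. All other
		      $r$-element sets have value $0$.
	\end{enumerate}
\end{definition}

\begin{definition}\label{def:plus}
	Let $\str A$ be an $(r-1,S,\Sigma^S)$-structure. We refer to its values as \emph{rows}.
	The $(r,S,\Sigma)$-structure $\str A^+$ has the same vertices, order and labels as
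	$\str A$, and for $a\in[A]^{r-1}$ and $x>\max a$ we put
	\[
		\val_{\str A^+}(a\cup\{x\})=\val_{\str A}(a)\bigl(\lab_{\str A}(x)\bigr).
	\]
\end{definition}

\begin{example}
	Let $r=3$ and $\Sigma=\{0,1\}$. A tensor of level $\delta$ is then a strictly lower
	triangular $\delta\times\delta$ matrix, and $\str G_\lambda$ is a 3-uniform hypergraph.
	The structure $\str A$ is a complete graph in which each pair carries a
	$\{0,1\}$-vector indexed by $S$. The $s$th entry of this vector tells us whether the pair
	forms an edge of $\str A^+$ with the later vertices of label $s$.
\end{example}

The first lemma finds a copy of $\str A^+$ on which the colours, like the values, are read
off from rows. It takes the place of the valuation trees of~\cite{BCHKV22}.

\begin{lemma}\label{lem:rows}
	For every $r\geq2$, every $(r-1,S,\Sigma^S)$-structure $\str A$ and every nonempty set $K$
	there is $\lambda$ with the following property. For each
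	$\chi\colon[G_\lambda]^r\to K$ there are an embedding $f\colon\str A^+\to\str G_\lambda$
	and a function $\chi'\colon[A]^{r-1}\to K^S$ such that
	\[
		\chi\bigl(f[a\cup\{x\}]\bigr)=\chi'(a)\bigl(\lab_{\str A}(x)\bigr)
		\qquad\text{for all $a\in[A]^{r-1}$ and $x>\max a$.}
	\]
\end{lemma}
\begin{proof}
	Let $\mu$ be an infinite cardinal bounding the sizes of $A$, $S$ and $K$. Put
	$\lambda=(2^\mu)^+$ and fix $\chi$.

	Let $P$ be the set of all pairs $p=(x,\psi)$ with $x\in A$ and
	$\psi\colon[A({<}x)]^{r-1}\to K^S$. We think of $\psi$ as a guess at an initial part of
	$\chi'$. For $x'<x$, let $p{\restriction}x'$ be the pair consisting of $x'$ and the
	restriction of $\psi$ to $[A({<}x')]^{r-1}$. We have $\card P\leq 2^\mu$. Well-order $P$ so
	that pairs with a smaller first coordinate come first.

	By recursion we choose vertices $y(p)\in G_\lambda$ whose levels strictly increase along
	this well-order. Suppose that we have reached $p=(x,\psi)$. Write $s=\lab_{\str A}(x)$, and
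	put $f_p(x')=y(p{\restriction}x')$ for $x'<x$. Let $D(p)$ be the set of all vertices $y$ of
	label $s$ whose level exceeds the levels of all the $f_p(x')$ and which satisfy
	\begin{equation}\label{eq:D}
		\val_{\str G_\lambda}\bigl(f_p[a]\cup\{y\}\bigr)=\val_{\str A}(a)(s)
		\quad\text{and}\quad
		\chi\bigl(f_p[a]\cup\{y\}\bigr)=\psi(a)(s)
	\end{equation}
	for every $a\in[A({<}x)]^{r-1}$. Call $p$ \emph{large} if the levels of the members of
	$D(p)$ are unbounded in $\lambda$. Let $y(p)$ be a vertex whose level exceeds all levels
	chosen so far, taken from $D(p)$ if $p$ is large. This is possible because $\lambda$ is
	regular and $\card P<\lambda$.

	For the same reason there is $\delta<\lambda$ above the levels of all the vertices $y(p)$,
	and above the levels of all members of $D(p)$ for every $p$ which is not large. For each
	$s\in S$ we define a vertex $z_s=(\delta,s,M_s)$. Whenever $p_1,\ldots,p_{r-1}\in P$ have
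	pairwise distinct first coordinates $x_1,\ldots,x_{r-1}$, we put
	\[
		M_s\bigl(\{\card{y(p_1)},\ldots,\card{y(p_{r-1})}\}\bigr)
		=\val_{\str A}(\{x_1,\ldots,x_{r-1}\})(s).
	\]
	This is unambiguous, since the level of $y(p)$ determines $p$. The remaining entries of $M_s$
	are $0$.

	We now define $f$ and $\chi'$ by recursion on $x\in A$. Given $f$ on $A({<}x)$ and $\chi'$ on
	$[A({<}x)]^{r-1}$, let $p_x\in P$ consist of $x$ and this part of $\chi'$. Put $f(x)=y(p_x)$,
	and for $a\in[A]^{r-1}$ with $\max a=x$ and $s\in S$ put
	\[
		\chi'(a)(s)=\chi\bigl(f[a]\cup\{z_s\}\bigr).
	\]
	Then $p_x{\restriction}x'=p_{x'}$ for $x'<x$, so $f_{p_x}$ is the restriction of $f$ to
	$A({<}x)$. For $s=\lab_{\str A}(x)$, the definitions of $M_s$ and $\chi'$ show that $z_s$
	satisfies~\eqref{eq:D} with $p=p_x$. Thus $z_s\in D(p_x)$. By the choice of $\delta$, the pair
	$p_x$ is large, and so $f(x)\in D(p_x)$. As this holds for every $x\in A$, the map $f$ is an
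	embedding of $\str A^+$ with the required colours.
\end{proof}

We apply Lemma~\ref{lem:rows} repeatedly to lower the arity. In the next statement it is
essential that $g$ is chosen before $\str B$.

\begin{lemma}\label{lem:ramsey}
	For all integers $r,n\geq 1$ and all nonempty sets $\Lambda$, $\Sigma$ and $K$ there is an
	$(r,\Lambda,\Sigma)$-structure $\str W$ with the following property. For each
	$\chi\colon[W]^r\to K$ there is $g\colon\Lambda^r\times\Sigma\to K$ such that every
	$(r,\Lambda,\Sigma)$-structure $\str B$ on the ordered set $[n]$ has an embedding
	$h\colon\str B\to\str W$ satisfying
	\[
		\chi(h[b])=g\bigl(\tp_{\str B}(b)\bigr)\qquad\text{for all $b\in[B]^r$.}
	\]
\end{lemma}
\begin{proof}
	We proceed by induction on $r$, for all $\Lambda$, $\Sigma$ and $K$ at once. Let $\nu$ be an
	infinite cardinal bounding the sizes of these three sets.

	For $r=1$, let $W=(2^\nu)^+\times\Lambda\times\Sigma$ be well-ordered so that smaller first
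	coordinates come first, and give $(\xi,u,\sigma)$ the label $u$ and the value $\sigma$. Given
	$\chi$, there are $\xi_1<\cdots<\xi_n$ for which the functions
	$(u,\sigma)\mapsto\chi(\{(\xi_i,u,\sigma)\})$ are all equal to the same function $g$. Put
	$h(i)=(\xi_i,\lab_{\str B}(i),\val_{\str B}(\{i\}))$.

	Let $r\geq 2$. Take $\theta$ from Theorem~\ref{thm:ER} for $2^\nu$ colours and $m=r-1+n$, and
	put $S=\theta\times\Lambda$. Let $\str A$ be the $(r-1,S,\Sigma^S)$-structure given by the
	induction hypothesis for $n$ and the set of colours $K^S$. Apply Lemma~\ref{lem:rows} to
	$\str A$ and $K$, and let $\str W$ arise from $\str G_\lambda$ by replacing each label
	$(\alpha,u)$ with $u$.

	Fix $\chi$. Lemma~\ref{lem:rows} provides $f$ and $\chi'$, and the choice of $\str A$, applied
	to $\chi'$, provides a function $g'\colon S^{r-1}\times\Sigma^S\to K^S$. For
	$\bar\alpha\in\theta^{r-1}$, $\bar u\in\Lambda^{r-1}$ and a row $\rho\in\Sigma^S$ we abbreviate
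	\[
		g'_{\bar\alpha,\bar u,\rho}=g'\bigl((\alpha_1,u_1),\ldots,(\alpha_{r-1},u_{r-1}),\rho\bigr)\in K^S .
	\]
	Define the \emph{profile} of ordinals
	$\alpha_1<\cdots<\alpha_{r-1}<\beta_1<\cdots<\beta_n<\theta$ as the set of all tuples
	\[
		\bigl(\bar u,(v_j,\sigma_j,c_j)_{j\in[n]}\bigr)\in\Lambda^{r-1}\times(\Lambda\times\Sigma\times K)^n
	\]
	for which some row $\rho$ satisfies
	\[
		\rho(\beta_j,v_j)=\sigma_j\quad\text{and}\quad
		g'_{\bar\alpha,\bar u,\rho}(\beta_j,v_j)=c_j\qquad\text{for all $j\in[n]$.}
	\]
	There are at most $2^\nu$ profiles. Hence there is $I\subseteq\theta$ of order type $(2^\nu)^+$
	all of whose increasing $m$-tuples have the same profile $\Pi$.

	We claim that there is $g\colon\Lambda^r\times\Sigma\to K$ such that
	\begin{equation}\label{eq:profile}
		\bigl(\bar u,(v_j,\sigma_j,g(\bar u,v_j,\sigma_j))_{j\in[n]}\bigr)\in\Pi
	\end{equation}
	for all $\bar u\in\Lambda^{r-1}$, $v_1,\ldots,v_n\in\Lambda$ and
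	$\sigma_1,\ldots,\sigma_n\in\Sigma$. Let $\bar\alpha$ list the first $r-1$ elements of $I$. Cut
	the rest of $I$ into consecutive intervals $J_\xi$, for $\xi<(2^\nu)^+$, each of order type
	$\nu$, and fix injections $\iota_\xi\colon\Sigma\to J_\xi$. Choose a single row $\rho^*$ with
	$\rho^*(\iota_\xi(\sigma),v)=\sigma$ for all $\xi$, $\sigma$ and $v$, and put
	\[
		g_\xi(\bar u,v,\sigma)=g'_{\bar\alpha,\bar u,\rho^*}(\iota_\xi(\sigma),v).
	\]
	There are at most $2^\nu$ functions from $\Lambda^r\times\Sigma$ to $K$, so we find
	$\xi_1<\cdots<\xi_n$ such that $g_{\xi_1}=\cdots=g_{\xi_n}$. Let $g$ be this function. The row
	$\rho^*$ shows that the tuple in~\eqref{eq:profile} lies in the profile of
	$\bar\alpha,\iota_{\xi_1}(\sigma_1),\ldots,\iota_{\xi_n}(\sigma_n)$, which is $\Pi$. This proves
	the claim.

	Now let $\str B$ be given. Choose $\gamma_1<\cdots<\gamma_{2n}$ in $I$ and put
	$s_i=(\gamma_i,\lab_{\str B}(i))$ for $i\in[n]$. Consider
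	$a=\{i_1<\cdots<i_{r-1}\}\subseteq[n]$ and write $t=i_{r-1}$. The ordinals
	$\gamma_{i_1},\ldots,\gamma_{i_{r-1}},\gamma_{t+1},\ldots,\gamma_{t+n}$ have profile $\Pi$.
	Apply~\eqref{eq:profile} with $\bar u$ listing the labels of $a$, and with
	$v_j=\lab_{\str B}(t+j)$ and $\sigma_j=\val_{\str B}(a\cup\{t+j\})$ whenever $t+j\leq n$, the
	other $v_j$ and $\sigma_j$ being arbitrary. We obtain a row $\rho_a$ such that, for $t<i\leq n$,
	\begin{equation}\label{eq:rows}
		\begin{aligned}
			\rho_a(s_i)&=\val_{\str B}(a\cup\{i\}),\\
			g'(s_{i_1},\ldots,s_{i_{r-1}},\rho_a)(s_i)&=g\bigl(\tp_{\str B}(a\cup\{i\})\bigr).
		\end{aligned}
	\end{equation}
	Let $\str B'$ be the $(r-1,S,\Sigma^S)$-structure on $[n]$ with labels $s_i$ and values
	$\rho_a$. By the choice of $g'$ there is an embedding $h'\colon\str B'\to\str A$ with
	$\chi'(h'[a])=g'(\tp_{\str B'}(a))$ for all $a\in[B]^{r-1}$. Put $h=f\circ h'$. This map is
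	increasing and preserves the labels of $\str B$. For $i>\max a$, the set $h[a\cup\{i\}]$ has
	value $\rho_a(s_i)$ and colour $g'(\tp_{\str B'}(a))(s_i)$. By~\eqref{eq:rows}, the map $h$ is
	the embedding we need.
\end{proof}

Next we specify the values which the faces of an edge are allowed to have. Fix $k$, $N$ and
$\kappa$ as in Theorem~\ref{thm:host}. Let $\Gamma$ be the free group on generators
$a_1,\ldots,a_k$, ordered according to Theorem~\ref{thm:order}, and let $\Gamma_t$ be the finite
set of its elements of word length at most $t$. Take $\theta$ from Theorem~\ref{thm:ER} for
$\kappa$ colours and $m=\card{\Gamma_{2N}}$.

\begin{definition}\label{def:admissible}
	Let $\Sigma$ be the set of strictly increasing maps $\Gamma_{2N}\to\theta$. A tuple
	$\tau=(\tau_1,\ldots,\tau_k)\in\Sigma^k$ is \emph{admissible} if there is a strictly increasing
	map $u\colon\Gamma_{2N+1}\to\theta$, called a \emph{witness}, such that
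	$\tau_i(x)=u(a_ix)$ for all $i\in[k]$ and $x\in\Gamma_{2N}$.
\end{definition}

\begin{lemma}\label{lem:shift}\leavevmode
	\begin{enumerate}[label=\textup{(\roman*)}]
		\item\label{shift:1} For every $g\colon\Sigma\to\kappa$ there is an admissible tuple $\tau$
		      with $g(\tau_1)=\cdots=g(\tau_k)$.
		\item\label{shift:2} Let $1\leq\ell\leq N$ and let $\tau^0,\ldots,\tau^\ell$ be admissible
		      tuples with $\tau^\ell=\tau^0$. If $\tau^{t-1}_{i_t}=\tau^t_{j_t}$ for every
		      $t\in[\ell]$, then $a_{i_1}a_{j_1}^{-1}\cdots a_{i_\ell}a_{j_\ell}^{-1}=1$.
	\end{enumerate}
\end{lemma}
\begin{proof}
	A member of $\Sigma$ is determined by its range. So there is an infinite $I\subseteq\theta$ such
	that $g$ is constant on the members of $\Sigma$ with range in $I$. Take any strictly increasing
	$u\colon\Gamma_{2N+1}\to I$. Left multiplication preserves the order of $\Gamma$, so the maps
	$x\mapsto u(a_ix)$ belong to $\Sigma$. They form the tuple required in~\ref{shift:1}.

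	For~\ref{shift:2}, choose witnesses $u^t$ for the tuples $\tau^t$ so that $u^\ell=u^0$, and put
	$w_t=a_{i_t}a_{j_t}^{-1}$. If $x\in\Gamma_{2N-1}$, then $a_{j_t}^{-1}x\in\Gamma_{2N}$ and
	\[
		u^t(x)=\tau^t_{j_t}(a_{j_t}^{-1}x)=\tau^{t-1}_{i_t}(a_{j_t}^{-1}x)=u^{t-1}(w_tx).
	\]
	We use this for $t=\ell,\ldots,1$ with $x=w_{t+1}\cdots w_\ell$, whose length is at most $2N-2$.
	It follows that $u^0(1)=u^\ell(1)=u^0(w_1\cdots w_\ell)$. Since $u^0$ is injective,
	$w_1\cdots w_\ell=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:host}]
	Apply Lemma~\ref{lem:ramsey} with $r=k-1$, $n=k$, $K=\kappa$, a one-element set $\Lambda$, and
	the set $\Sigma$ from Definition~\ref{def:admissible}. This gives a structure $\str W$, in which
	we identify types with values. For $s\in[W]^k$ write $s(1)<\cdots<s(k)$ for the elements of $s$
	and $\partial_is=s\setminus\{s(i)\}$ for its faces. Let $\str H$ be the hypergraph on
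	$[W]^{k-1}$ which has the edge $\{\partial_1s,\ldots,\partial_ks\}$ for each $s\in[W]^k$ such
	that
	\[
		\tau(s)=\bigl(\val_{\str W}(\partial_1s),\ldots,\val_{\str W}(\partial_ks)\bigr)
	\]
	is admissible. We denote this edge simply by $s$. Two distinct $k$-element sets have at most one
	common face, so $\str H$ is linear.

	Let $\chi\colon[W]^{k-1}\to\kappa$ be a colouring of the vertices of $\str H$, and let
	$g\colon\Sigma\to\kappa$ be given by Lemma~\ref{lem:ramsey}. By Lemma~\ref{lem:shift}\ref{shift:1},
	the function $g$ is constant on the entries of some admissible tuple $\tau$. Let $\str B$ be the
	structure on $[k]$ in which $[k]\setminus\{i\}$ has value $\tau_i$. The range of the embedding of
	$\str B$ provided by Lemma~\ref{lem:ramsey} is a monochromatic edge of $\str H$. Thus the
	chromatic number of $\str H$ exceeds $\kappa$.

	Let $\str F$ be a finite subhypergraph of $\str H$ with at most $N$ edges. By
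	Observation~\ref{obs:union} we may assume that $\str F$ is connected and has an edge, and it
	suffices to find $\str F$ in $\str D^k_W$. For $i\in[k]$, let $\pi_i$ be the permutation of $[k]$
	which sends $k$ to $i$ and is increasing on $[k-1]$. Then $s(\pi_i(1)),\ldots,s(\pi_i(k-1))$ lists
	$\partial_is$ in increasing order. Let $\varphi$ be the homomorphism from $\Gamma$ to the symmetric
	group on $[k]$ with $\varphi(a_i)=\pi_i$.

	We assign a permutation $d_s$ of $[k]$ to each edge $s$ of $\str F$ so that, for distinct edges
	$s$ and $s'$,
	\begin{equation}\label{eq:transport}
		\partial_is=\partial_js'\quad\text{implies}\quad d_{s'}=\pi_j\pi_i^{-1}d_s .
	\end{equation}
	Note that this condition is symmetric in $s$ and $s'$, and that the two edges determine $i$ and
	$j$. Consider the connected graph whose nodes are the edges of $\str F$, two of them being adjacent
	if they have a common face. Choose $d_s$ arbitrarily at one node, and extend the assignment along a
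	spanning tree using~\eqref{eq:transport}. Any remaining adjacency closes, together with the tree, a
	cycle $s^0,\ldots,s^\ell=s^0$ with $\ell\leq N$. Let
	$\partial_{i_t}s^{t-1}=\partial_{j_t}s^t$ for $t\in[\ell]$. Then
	Lemma~\ref{lem:shift}\ref{shift:2} applies to the tuples $\tau(s^t)$ and yields
	\[
		(\pi_{j_\ell}\pi_{i_\ell}^{-1})\cdots(\pi_{j_1}\pi_{i_1}^{-1})
		=\varphi\bigl(a_{i_1}a_{j_1}^{-1}\cdots a_{i_\ell}a_{j_\ell}^{-1}\bigr)^{-1}=\mathrm{id}.
	\]
	Hence~\eqref{eq:transport} holds for this adjacency too.

	To each edge $s$ of $\str F$ associate the point
	\[
		p(s)=\bigl(s(d_s(1)),\ldots,s(d_s(k))\bigr)\in W^k,
	\]
	and to its face $\partial_is$ associate the line through $p(s)$ in direction $d_s^{-1}(i)$. This
	line depends only on the face. Indeed, suppose that $\partial_is=\partial_js'$.
	By~\eqref{eq:transport}, the permutations $\pi_i^{-1}d_s$ and $\pi_j^{-1}d_{s'}$ are equal; call this
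	permutation $d$. Both lines have direction $d^{-1}(k)$. In any other coordinate $q$, both $p(s)$ and
	$p(s')$ have the $d(q)$th smallest element of the common face.

	The fixed coordinates of the line associated with a face are precisely the elements of that face, so
	different faces receive different lines. The $k$ faces of $s$ are sent to the $k$ lines through
	$p(s)$. Therefore $\str D^k_W$ contains $\str F$.
\end{proof}

It remains to show that grid hypergraphs cannot be avoided. We need a simple counting argument.

\begin{lemma}\label{lem:subgrid}
	Let $d,n\geq 1$ and $m>2^dn^{2d}$ be integers. If a function $z$ on the grid $m^d$ is injective on
	every line, then it is injective on $X_1\times\cdots\times X_d$ for some $n$-element sets
	$X_1,\ldots,X_d\subseteq m$.
\end{lemma}
\begin{proof}
	Choose the sets $X_i$ uniformly and independently at random. Fix a nonempty $J\subseteq[d]$, and
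	consider the pairs $(p,q)$ of points with $z(p)=z(q)$ which differ exactly in the coordinates from
	$J$. Given $p$ and all but one of these coordinates of $q$, there is at most one choice for the last
	one. So there are at most $m^{d+\card J-1}$ such pairs. Each of them lies in the random subgrid with
	probability at most $(n/m)^{d+\card J}$. Summing over $J$, the expected number of pairs of distinct
	points of the subgrid with equal values is at most $2^dn^{2d}/m<1$.
\end{proof}

\begin{lemma}\label{lem:grids}
	Let $k\geq 2$. Every linear $k$-uniform hypergraph $\str H$ of uncountable chromatic number contains
	$\str D^k_n$ for every integer $n\geq1$.
\end{lemma}
\begin{proof}
	We use induction on $k$, the case $k=2$ being Theorem~\ref{thm:EH}. Let $k\geq 3$ and put $d=k-1$.
	Passing to a subhypergraph, we may assume that the vertex set $V$ of $\str H$ has the least possible
	size $\lambda$. Thus $\lambda$ is uncountable, and every subhypergraph with fewer than $\lambda$
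	vertices has countable chromatic number.

	Enumerate $V=\{v_\beta:\beta<\lambda\}$, and fix Skolem functions for $\str H$, viewed as a structure
	with one $k$-ary relation. Put $M_0=\emptyset$, and for $0<\alpha<\lambda$ let $M_\alpha$ be the
	Skolem hull of $\{v_\beta:\beta<\alpha\}$. These sets form a continuous increasing chain. Hence the
	sets $I_\alpha=M_{\alpha+1}\setminus M_\alpha$ partition $V$, and each has size less than $\lambda$.

	Let $e$ be an edge, and let $\alpha$ be largest such that $e$ meets $I_\alpha$. If two vertices of $e$
	were in $M_\alpha$, then by elementarity they would lie in an edge contained in $M_\alpha$. By
	linearity that edge would be $e$, which is impossible. So either $e\subseteq I_\alpha$, or $e$ has $d$
	vertices in $I_\alpha$ and one in $M_\alpha$. Let $\str H_\alpha$ be the $d$-uniform hypergraph on
	$I_\alpha$ formed by the sets $e\cap I_\alpha$ for the edges $e$ of the second kind. It is linear.

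	The hypergraph induced by $\str H$ on $I_\alpha$ has countable chromatic number. If every
	$\str H_\alpha$ had countable chromatic number as well, then giving each vertex of $I_\alpha$ the pair
	of its two colours would colour $\str H$ with countably many colours and no monochromatic edge. So some
	$\str H_\alpha$ has uncountable chromatic number. By the induction hypothesis it contains
	$\str D^d_m$, where $m>2^dn^{2d}$.

	For each point $p\in m^d$ there is a vertex $z(p)\in M_\alpha$ which completes the corresponding edge
	of $\str H_\alpha$ to an edge of $\str H$. If two distinct points lie on a common line, then their
	edges already share a vertex in $I_\alpha$, and so $z$ takes different values on them. By
	Lemma~\ref{lem:subgrid}, after passing to a subgrid and renaming its points, we have a copy of
	$\str D^d_n$ in $\str H_\alpha$ for which $z$ is injective on $n^d$.

	Call a map $h$ from the lines of $n^d$ to $V$ a \emph{sheet} if it is injective, its range avoids the
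	vertices $z(p)$, and for each $p\in n^d$ the images of the $d$ lines through $p$ form an edge of
	$\str H$ together with $z(p)$. We have found a sheet with range in $I_\alpha$. Its range is disjoint
	from $M_\alpha$, so by elementarity every finite subset of $M_\alpha$ is avoided by the range of some
	sheet into $M_\alpha$. Consequently there are sheets $h_0,\ldots,h_{n-1}$ with pairwise disjoint ranges.

	Write the points of $n^k$ as $(p,c)$ with $p\in n^d$ and $c\in n$. Send the line through $(p,c)$ in
	direction $k$ to $z(p)$. For $j\leq d$, send the line through $(p,c)$ in direction $j$ to the image
	under $h_c$ of the line through $p$ in direction $j$. This is an injective map which takes the edges of
	$\str D^k_n$ to edges of $\str H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
	By Lemma~\ref{lem:grids}, every hypergraph contained in some $\str D^k_n$ is linearly obligatory.
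	Conversely, let $\str F$ be linearly obligatory, with at most $N$ edges. Then $\str F$ is contained in
	the hypergraph given by Theorem~\ref{thm:host} for $N$ and $\kappa=\aleph_0$, and hence in some
	$\str D^k_n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cycles}]
	A copy of $\str C^k_m$ in a grid hypergraph amounts to a cyclic sequence of $m$ distinct points in
	which two points lie on a common line exactly when they are consecutive, and no line contains three of
	them. Consecutive steps of such a sequence have different directions. Since the sequence closes up,
	every direction which is used at all is used at least twice. For $m=3$ these two conditions are
	incompatible. For $m=5$ they force each direction that occurs to occur exactly twice, which is
	impossible as $5$ is odd. Theorem~\ref{thm:host} with $N=5$ now gives the hypergraphs omitting both
	cycles.

	For the other lengths we list suitable points, all further coordinates being $0$. If $m=2t$ with
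	$t\geq 2$, take $(i,i)$ and $(i+1,i)$ for $i\in t$, with addition modulo $t$. If $m=2t+5$ with
	$t\geq 1$, take the $2t+2$ points
	\[
		(0,0,1),\ (1,0,1),\ (1,1,1),\ (2,1,1),\ \ldots,\ (t,t,1),\ (t+1,t,1),
	\]
	followed by $(t+1,t,0)$, $(0,t,0)$ and $(0,0,0)$. By Theorem~\ref{thm:main}, these cycles are linearly
	obligatory.
\end{proof}

\section{Concluding remarks}
\noindent
{\bf 1.} Theorem~\ref{thm:host} shows that the class of linearly obligatory hypergraphs does not change
if we only consider linear hypergraphs of chromatic number greater than a given infinite cardinal. It
also shows that any finitely many $k$-uniform hypergraphs outside this class can be omitted
simultaneously. The dependence on $N$ cannot be removed. Indeed, grid hypergraphs are $k$-partite, so by
compactness a hypergraph all of whose finite subhypergraphs are contained in grid hypergraphs is
$k$-partite too.

\medskip

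\noindent
{\bf 2.} Every step of the construction uses finitely many applications of the power set operation. The
hypergraph in Theorem~\ref{thm:host} can therefore be taken to have fewer than $\beth_\omega(\kappa)$
vertices. We do not know the least possible size, even for uncountably chromatic linear triple systems
omitting $\str C^3_3$ and $\str C^3_5$.

\medskip

\noindent
{\bf 3.} For $2\leq t\leq k$, one may ask which finite hypergraphs are contained in every uncountably
chromatic $k$-uniform hypergraph whose edges pairwise share fewer than $t$ vertices.
Theorem~\ref{thm:main} answers this for $t=2$ and implies that, for every $t$, all such hypergraphs are
contained in grid hypergraphs. The case $t=k$ is the question about obligatory hypergraphs. We leave the
intermediate cases open.

\end{document}
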